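# Jar Decoding with Zero Undetected Error: Non-Asymptotic Coding Theorems, Capacity, and a Disproof of the Csiszár–Narayan Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decoder that may erase but must never err is a jar decoder whose jar holds every input sequence that could have produced the output. The largest rate it supports is the zero-undetected-error capacity $C_{0u}$. In 1995, Csiszár and Narayan proved that $C_{0u}$ equals the Shannon capacity $C$ if the positive transition probabilities factor as $A(x)B(y)$ on a capacity achieving set of inputs, and conjectured that this condition is necessary. In this paper, the conjecture is disproved. Specifically, a non-asymptotic achievability theorem is first established by covering the jar with layered information density jars. A non-asymptotic converse is then obtained by a dimension count, and is stated in terms of the outer mirror image of jar of Yang and Meng. For every channel whose errors go in one direction, $C_{0u}$ is determined in single-letter form, and the best rate at block length $n$ is shown to be $C_{0u}+O(1/\sqrt n)$. For cyclic channels, a sufficient condition and a necessary condition for $C_{0u}=C$ are given, and the upper bound $\ln 2$ for the cyclic triangle channel with crossover probability $\theta<1/3$ is lowered to $(1-\theta)\ln 2$. Finally, the conjecture is shown to fail on an open set of cyclic channels with three inputs and three outputs. No smaller alphabets admit a counterexample.

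## I. Introduction

Under jar decoding, the receiver forms a set of input sequences, called a jar, and looks for a codeword in it. Yang and Meng [1] showed that jars defined by a threshold on the information density are optimal up to the second order. Their converse changes measure on the outer mirror image of jar, the set of outputs at which the transmitted codeword has a low information density. It also retains the probability of the union of these sets under a reference distribution, and it gains whenever this probability is small.

When undetected errors are forbidden, the jar can no longer be chosen. On a discrete memoryless channel (DMC) $W$, it must be

$$J(y^n)=\{x^n: W^n(y^n|x^n)>0\},\tag{1.1}$$

and the decoder must erase unless exactly one codeword lies in it. The resulting capacity $C_{0u}$ was introduced by Forney [2], and no single-letter formula for it is known in general. Pinsker and Sheverdyaev [3] proved that $C_{0u}=C$ if the bipartite graph of the positive transitions has no cycle. Csiszár and Narayan [4] extended this to channels for which some capacity achieving distribution $P$ satisfies

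$$W(y|x)=A(x)B(y)\quad\text{whenever } P(x)W(y|x)>0.\tag{1.2}$$

They conjectured that (1.2) is also necessary for $C_{0u}=C$ (see [4], and the account in [7]).

The conjecture is natural, since (1.2) is exactly the condition under which the single-letter random coding bound of [4]–[6] reaches $C$. That bound is not always tight [6], and for mismatched decoding in general it can be improved by multiuser constructions [9]–[11]. On the converse side, there are bounds for low-noise channels in terms of the Sperner capacity [7], [8], and bounds for mismatched decoding based on an auxiliary receiver [12], [13]. To the best of our knowledge, none of these works decides the conjecture.

In this paper, we show that it is false, already for the channel

$$W=\begin{pmatrix}1/2&1/2&0\\0&1/2&1/2\\1/3&0&2/3\end{pmatrix}.\tag{1.3}$$

Both of our general coding theorems are presented in the language of [1]. For achievability, we show that a wrong codeword in (1.1) forces a wrong node of a tree code into an information density jar. This requires only that weighted sums of layer densities be additive, which is weaker than (1.2). For the converse, we bound the reference probability of the uniquely decodable outputs by the dimension of a space of tensors. We then determine $C_{0u}$, and decide when $C_{0u}=C$, for all channels with one-directional errors. For an arbitrary DMC, our sufficient condition and our necessary condition do not meet.

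Section II contains the two general coding theorems. One-directional and cyclic channels are treated in Sections III and IV. The counterexamples are evaluated in Section V, and Section VI concludes.

## II. Non-Asymptotic Achievability and Converse: DMC

Consider a DMC $W$ with finite alphabets $\mathcal X$ and $\mathcal Y$, in which every output can be reached from some input. Rates are in nats. For an input distribution $P$, write $I(P,W)$ for the mutual information and $P(x|y)$ for the posterior. Recall that the capacity achieving output distribution is unique and strictly positive.

### A. Definitions

Let
$$J(y)=\{x:W(y|x)>0\},\qquad N(x)=\{y:W(y|x)>0\},$$
so that $J(y^n)=\prod_iJ(y_i)$. For a code $x^n(1),\dots,x^n(M)$, let $D_m$ be the set of $y^n$ for which $m$ is the only message with $x^n(m)\in J(y^n)$. The erasure probability of the code is $1-\frac1M\sum_mW^n(D_m|x^n(m))$. Let $R_n(\epsilon)$ be the largest rate of a code of length $n$ with erasure probability at most $\epsilon\in(0,1)$. Then
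$$C_{0u}=\lim_{\epsilon\downarrow0}\liminf_{n\to\infty}R_n(\epsilon)\le C.$$

A *layering* of depth $L$ consists of finite-valued random variables $U_0,\dots,U_L$, a channel input $X$ that is a function of them, and functions $T_1,\dots,T_L$ of the channel output $Y$. Write $U^l=(U_0,\dots,U_l)$ and define

$$i_l(u^l,y)=\ln\frac{\Pr\{T_l(Y)=T_l(y)\mid U^l=u^l\}}{\Pr\{T_l(Y)=T_l(y)\mid U^{l-1}=u^{l-1}\}},\qquad I_l=I(U_l;T_l(Y)\mid U^{l-1}),$$

with $i_l=-\infty$ when the numerator is zero. For every $y$,

$$\sum_{u_l}\Pr\{U_l=u_l\mid U^{l-1}=u^{l-1}\}\,e^{i_l(u^l,y)}\le1.\tag{2.1}$$

Call $(u^L,y)$ *admissible* if it has positive probability. Each $i_l$ is finite on admissible pairs. Let $\Delta_l$ be the difference between its largest and smallest values there. The layering is *balanced* if the following conditions hold.

**(C1)** $I_l>0$ for $1\le l\le L$.

**(C2)** For each $1\le j\le L$, there are weights $1=\lambda_{j,j}\ge\lambda_{j,j+1}\ge\dots\ge\lambda_{j,L}\ge0$ and functions $a_j,b_j$ such that, on admissible pairs,

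$$\sum_{l=j}^L\lambda_{j,l}\,i_l(u^l,y)=a_j(u^L)+b_j(u^{j-1},y).\tag{2.2}$$

A *rank assignment* consists of sets $\Lambda(x)\subseteq N(x)$ and, for each $y\in\Lambda(x)$, a vector $v_{x,y}\in\mathbb R^{\mathcal Y}$. This vector must be nonzero at $y$, zero on $\Lambda(x)\setminus\{y\}$, and zero outside $N(x)$. The *rank* $r$ of the assignment is the dimension of the span of all the $v_{x,y}$. The unit vectors of $\mathbb R^{\mathcal Y}$ are denoted by $\mathbf e_y$.

Two standard results will be used.

**(a)** (Hoeffding [18].) Suppose each of $n$ independent random variables lies in an interval of length $\Delta$. The probability that their sum exceeds its mean by more than $\Delta\sqrt{n\ln(1/\beta)/2}$ is at most $\beta$. The same holds for the lower tail.

**(b)** (Sion [19].) Let $f$ be a continuous real function on a product of two convex sets, convex in the first argument and concave in the second. If the first set is compact, then $\min\sup f=\sup\min f$.

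We also need a pigeonhole step, of the kind used in [1] to pass to a single type.

**Lemma 1.** *Suppose $M$ numbers $\epsilon_m\in[0,1]$ have average at most $\epsilon'$ and are divided into at most $K$ classes. For any $\epsilon\in(\epsilon',1)$, some class has average at most $\epsilon$ and at least $(\epsilon-\epsilon')M/K$ members.*

*Proof:* We have $\sum_m(\epsilon-\epsilon_m)\ge(\epsilon-\epsilon')M$. Hence the sum over some class is at least $(\epsilon-\epsilon')M/K>0$. Each term is at most $1$. ∎

### B. Achievability Theorem

**Theorem 1.** *Given a balanced layering in which $U^L$ takes $K$ values, let*
$$\delta_l=\Delta_l\sqrt{\frac{\ln(4L/\epsilon)}{2n}},\qquad\gamma=\ln\frac{4L^2}{\epsilon}.$$
*If $n(I_l-\delta_l)\ge\gamma$ for all $l$, then*

$$R_n(\epsilon)\ge\sum_{l=1}^L(I_l-\delta_l)-\frac{L(\gamma+\ln2)+\ln(2/\epsilon)+K\ln(n+1)}{n}.\tag{2.3}$$

*In particular, $C_{0u}\ge\sum_lI_l$.*

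*Proof:* Form a rooted tree of depth $L$ in which every node of depth $l-1$ has $M_l=\lfloor e^{n(I_l-\delta_l)-\gamma}\rfloor$ children. Attach to the root a sequence of $n$ independent copies of $U_0$. Attach to each node of depth $l$ a sequence drawn letter by letter from the law of $U_l$ given the letters of its ancestors, using fresh randomness for each node. The leaves are the messages, and the sequences along the path to a leaf determine its codeword.

For a node $v$, let $v_s$ be its ancestor of depth $s$. If $v$ has depth $l$, let $F(v)$ be the sum of $i_l$ over the $n$ coordinates, evaluated on the path to $v$ and the received sequence $Y^n$.

Suppose that the leaf $m$ is sent. Let $E_0$ be the event that $F(m_l)<n(I_l-\delta_l)$ for some $l$, that is, that $Y^n$ lies in the outer mirror image of jar of some layer. By (a), $\Pr(E_0)\le\epsilon/4$.

For $j\le l$, let $E_{j,l}$ be the event that some node $v$ of depth $l$, with $v_{j-1}=m_{j-1}$ and $v_j\ne m_j$, satisfies

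$$\sum_{s=j}^lF(v_s)\ge\sum_{s=j}^ln(I_s-\delta_s).\tag{2.4}$$

Condition on $Y^n$ and on the sequences along the path to $m$. The sequences at $v_j,\dots,v_l$ still follow the law by which they were drawn. Repeated use of (2.1) shows that the exponential of the left side of (2.4) has conditional mean at most $1$. By Markov's inequality and the union bound,
$$\Pr(E_{j,l})\le\prod_{s=j}^lM_se^{-n(I_s-\delta_s)}\le e^{-\gamma}.$$
Thus the probability that any of these events occurs is at most $\epsilon/4+L^2e^{-\gamma}=\epsilon/2$.

Define the type of a leaf as the joint type of the $L+1$ sequences on its path. We claim that if none of the events occurs, then no other leaf of the same type as $m$ has its codeword in $J(Y^n)$.

Suppose $m'$ is such a leaf, and let $j$ be the first depth at which its path leaves that of $m$. In every coordinate, both paths form admissible pairs with the output. Sum (2.2) over the coordinates. The sums of $a_j$ agree for $m$ and $m'$ because their types agree. The sums of $b_j$ agree because their paths agree up to depth $j-1$. Hence
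$$\sum_{l=j}^L\lambda_{j,l}\,[F(m'_l)-F(m_l)]=0.$$
Put $S_l=\sum_{s=j}^l[F(m'_s)-F(m_s)]$ and $\lambda_{j,L+1}=0$. Summation by parts gives
$$\sum_{l=j}^L(\lambda_{j,l}-\lambda_{j,l+1})S_l=0.$$
The coefficients are nonnegative and add up to $1$, so $S_l\ge0$ for some $l$. Since $E_0$ does not occur, the node $m'_l$ satisfies (2.4). This is a contradiction, and the claim follows.

For a given realization of the tree, let $\epsilon_m$ be the probability that another leaf of the same type falls in the jar when $m$ is sent. For some realization, the average of $\epsilon_m$ is at most $\epsilon/2$. By Lemma 1, the leaves of some type form a code with erasure probability at most $\epsilon$ and size at least $\frac\epsilon2(n+1)^{-K}\prod_lM_l$. Since $M_l\ge\frac12e^{n(I_l-\delta_l)-\gamma}$, (2.3) follows. ∎

**Remark 1.** For $L=1$, constant $U_0$, $U_1=X$ and $T_1(Y)=Y$, Condition (C2) is (1.2). The ensemble itself is superposition coding, whose mismatched rates were derived in [10], [11], following Lapidoth's use of product codes [9]. The two-layer rate needed in Section IV could also be deduced from those results. What is added here is the criterion (C2) and the construction of layerings that satisfy it without loss of rate.

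### C. Converse Coding Theorem

Fix a rank assignment of rank $r$, a strictly positive distribution $Q$ on $\mathcal Y$, and numbers $0<\eta\le\min_yQ(y)$ and $\tau\ge0$. Append to each output $y$ a mark $z\in\{0,1\}$, drawn independently and equal to $1$ with probability $\eta/Q(y)$. For $y\in N(x)$, define
$$g(x,y,z)=\ln\frac{W(y|x)}{Q(y)}-\tau z\,\mathbf 1\{y\in\Lambda(x)\},$$
and let $\Delta$ be the difference between the largest and smallest values of $g$. Under an input distribution $t$, the mean of $g$ is

$$G(t)=\sum_xt(x)D(W(\cdot|x)\|Q)-\tau\eta\sum_x\sum_{y\in\Lambda(x)}\frac{t(x)W(y|x)}{Q(y)}.\tag{2.5}$$

For $x^n$ of type $t$ and real $\delta$, the outer mirror image of jar is now
$$B(x^n,\delta)=\Big\{(y^n,z^n):x^n\in J(y^n),\ \sum_ig(x_i,y_i,z_i)\le n(G(t)-\delta)\Big\}.$$
Its probability when $x^n$ is sent depends only on $t$ and $\delta$, and is denoted by $P_{t,\delta}$.

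**Theorem 2.** *Consider a code of length $n$ and rate $R$, with erasure probability at most $\epsilon$, whose codewords all have type $t$. Whenever $P_{t,\delta}>\epsilon$,*

$$R\le G(t)-\delta+\ln\big(1+\eta r(e^\tau-1)\big)-\frac{\ln(P_{t,\delta}-\epsilon)}n.\tag{2.6}$$

*Moreover, with $c=\ln\frac2{1-\epsilon}$,*

$$R\le G(t)+\ln\big(1+\eta r(e^\tau-1)\big)+\Delta\sqrt{\frac c{2n}}+\frac cn.\tag{2.7}$$

*Proof:* Let $\mathcal D=\bigcup_mD_m$. For $y^n\in D_m$, let $\nu(y^n,z^n)$ be the number of marked coordinates $i$ with $y_i\in\Lambda(x_i(m))$. Let $\Pr_Q$ denote probability when $Y^n\sim Q^n$ and the marks are drawn as above. We first show that, for every integer $s\ge0$,

$$\Pr\nolimits_Q\{Y^n\in\mathcal D,\ \nu\ge s\}\le\Pr\{\mathrm{Bin}(n,\eta r)\ge s\}.\tag{2.8}$$

Under $\Pr_Q$, each pair $(y,1)$ has probability $\eta$. Condition on the set $S$ of marked coordinates and on the outputs outside $S$. The outputs in $S$ are then uniform on $\mathcal Y^S$. Let $\mathcal A\subseteq\mathcal Y^S$ be the set of those for which $y^n\in\mathcal D$ and $\nu\ge s$.

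Extend the rank assignment by setting $v_{x,y}=\mathbf e_y$ for $y\in N(x)\setminus\Lambda(x)$. To each $y_S\in\mathcal A$, with decoded codeword $x^n$, attach the function
$$f_{y_S}(y'_S)=\prod_{i\in S}v_{x_i,y_i}(y'_i),\qquad y'_S\in\mathcal Y^S.$$
Clearly $f_{y_S}(y_S)\ne0$.

Suppose $f_{y_S}(y'_S)\ne0$ for some other $y'_S\in\mathcal A$. Then $x^n$ lies in the jar of the output sequence completed by $y'_S$. That sequence belongs to $\mathcal D$, so it is also decoded to $x^n$. Furthermore, in every coordinate where $y'_i\ne y_i$, we have $y_i\in\Lambda(x_i)$ and $y'_i\notin\Lambda(x_i)$. Hence $\nu$ is strictly smaller at $y'_S$ than at $y_S$. When $\mathcal A$ is ordered by $\nu$, the matrix of the values $f_{y_S}(y'_S)$ is therefore triangular with nonzero diagonal. The functions $f_{y_S}$ are linearly independent.

Choose a basis of the $r$-dimensional span of the original rank assignment, and extend it to a basis of $\mathbb R^{\mathcal Y}$. Each $f_{y_S}$ is a linear combination of products of basis vectors in which at least $s$ factors are among the first $r$. Consequently,
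$$|\mathcal A|\le\sum_{j\ge s}\binom{|S|}jr^j(|\mathcal Y|-r)^{|S|-j}=|\mathcal Y|^{|S|}\Pr\{\mathrm{Bin}(|S|,r/|\mathcal Y|)\ge s\}.$$
Averaging over $|S|\sim\mathrm{Bin}(n,\eta|\mathcal Y|)$ proves (2.8). Since $\tau\ge0$, it follows that

$$\mathbf E_Q\big[e^{\tau\nu}\mathbf 1\{Y^n\in\mathcal D\}\big]\le\big(1+\eta r(e^\tau-1)\big)^n.\tag{2.9}$$

Now let $B_m$ be the part of $B(x^n(m),\delta)$ on which $y^n\in D_m$. On $B_m$,
$$W^n(y^n|x^n(m))\le e^{n(G(t)-\delta)}e^{\tau\nu}Q^n(y^n).$$
The sets $B_m$ are disjoint, and the marks have the same conditional law under both measures. Therefore
$$M(P_{t,\delta}-\epsilon)\le\sum_m\Pr\{B_m\mid m\text{ sent}\}\le e^{n(G(t)-\delta)}\,\mathbf E_Q\big[e^{\tau\nu}\mathbf 1\{Y^n\in\mathcal D\}\big].$$
Together with (2.9), this gives (2.6).

For $\delta=-\Delta\sqrt{c/(2n)}$, (a) gives $P_{t,\delta}\ge(1+\epsilon)/2$, and (2.7) follows. ∎

**Corollary 1.** *There is an input distribution $P$ such that, for every rank assignment and all $Q,\eta,\tau$ as above,*

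$$C_{0u}\le G(P)+\ln\big(1+\eta r(e^\tau-1)\big).\tag{2.10}$$

*If $C_{0u}=C$, then $P$ achieves capacity, and every rank assignment satisfies*

$$\sum_x\sum_{y\in\Lambda(x)}P(x|y)\le r.\tag{2.11}$$

*Proof:* Take codes that attain $R_n(1/4)$. By Lemma 1, they have subcodes of a single type with erasure probability at most $1/2$, at a rate loss of $O(\ln n/n)$. Let $P$ be a limit point of these types. Then (2.7) gives (2.10).

Now assume $C_{0u}=C$. Taking $\tau=0$ and the infimum over $Q$ gives $I(P,W)\ge C$. Next take $Q=PW$. Then (2.10) becomes
$$\tau\eta\sum_x\sum_{y\in\Lambda(x)}P(x|y)\le\ln\big(1+\eta r(e^\tau-1)\big).$$
Divide by $\tau\eta$ and let $\tau\downarrow0$. ∎

**Remark 2.** The left side of (2.9) plays the role of the probability of the union of outer mirror images in [1, Theorem 3]. Linear independence arguments for zero-error problems are due to Haemers [16] and, for the Sperner capacity, to Calderbank et al. [14] and Blokhuis [15]. Those arguments attach one vector to each codeword. Here one is attached to each decodable output.

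## III. Capacity and Finite Block Length Performance: One-Directional Channels

We now turn to a class for which $C_{0u}$ can be found exactly.

### A. Definitions

Call $W$ *one-directional* if $\mathcal Y=\{1,\dots,k\}$ and
$$\mathcal X=J(1)\supsetneq J(2)\supsetneq\dots\supsetneq J(k).$$
Each input then has a level $\ell(x)$ such that $N(x)=\{1,\dots,\ell(x)\}$. Examples are the Z channel and the channel in which each transmitted particle is lost independently. Merging outputs with equal jars does not change $R_n(\epsilon)$. The capacity formula below therefore covers every DMC whose jars form a chain.

Let $\mathcal V$ be the set of channels $V$ with the following property: for each $x$, one can couple $Y\sim W(\cdot|x)$ and $Y'\sim V(\cdot|x)$ so that $Y\le Y'\le\ell(x)$. This set is a polytope. Define

$$C^*=\min_{V\in\mathcal V}C(V)=\max_P\min_{V\in\mathcal V}I(P,V),\tag{3.1}$$

where $C(V)$ is the Shannon capacity of $V$, and the second equality is due to (b).

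A *backward channel* $p$ assigns to each $y$ a distribution $p(\cdot|y)$ on $J(y)$. It is *positive* if $p(x|y)>0$ whenever $x\in J(y)$. It is *monotone* if
$$p(x|1)\le p(x|2)\le\dots\le p(x|\ell(x))\quad\text{for every }x.$$

### B. Coding Theorem

**Theorem 3.** *For every one-directional channel and every fixed $\epsilon\in(0,1)$,*

$$R_n(\epsilon)=C^*+O(1/\sqrt n).\tag{3.2}$$

*In particular, $C_{0u}=C^*$, and the strong converse holds.*

*Proof:* For the upper bound, let $V$ attain the minimum in (3.1), and couple the outputs of $W$ and $V$ letter by letter. The jar of $Y'^n$ under $V$ contains the transmitted codeword and is contained in $J(Y^n)$. Hence no code has a larger erasure probability on $V$ than on $W$.

Pass to a subcode of a single type by Lemma 1. Apply (2.7) to $V$, with $\tau=0$ and with $Q$ the capacity achieving output distribution of $V$. Since $D(V(\cdot|x)\|Q)\le C(V)$ for every $x$, we obtain $R_n(\epsilon)\le C^*+O(1/\sqrt n)$.

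The lower bound is proved in four steps.

*1) Reduction to full support.* Let $P$ attain the maximum in (3.1). Delete the inputs with $P(x)=0$ and the outputs that become unreachable, and merge the outputs whose jars now coincide. The new channel is one-directional. Its codes are codes for $W$ with the same erasure probability.

The value of $\min_VI(P,V)$ has not decreased. Indeed, any $V$ for the new channel lifts to one for $W$, with the same mutual information, when each merged output is replaced by its largest member. We may thus assume that $P>0$ and $\min_VI(P,V)\ge C^*$. If only one output remains, then $C^*=0$ and there is nothing to prove. So let $k\ge2$.

*2) A monotone backward channel.* Put
$$\phi(V,p)=\sum_{x,y}P(x)V(y|x)\ln\frac{p(x|y)}{P(x)}.$$
Then $I(P,V)=\sup_p\phi(V,p)$, where $p$ ranges over positive backward channels. By (b), $\sup_p\min_{V\in\mathcal V}\phi(V,p)\ge C^*$.

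Given a positive $p$, let
$$\tilde p(x|y)=\min_{y\le y'\le\ell(x)}p(x|y').$$
Moving each output $y$ of $x$ to a minimizing $y'$ defines a member of $\mathcal V$. Hence $\min_V\phi(V,p)\le\phi(W,\tilde p)$.

The function $\tilde p$ is nondecreasing in $y$, and $\sum_x\tilde p(x|y)\le1$. For each $y$, add the missing mass to an input of level exactly $y$. This produces a monotone backward channel and does not decrease $\phi(W,\cdot)$.

Monotone backward channels form a compact set, on which $\phi(W,\cdot)$ is upper semicontinuous. Moreover, $\phi(W,p)=-\infty$ unless $p$ is positive. Therefore some positive monotone $p$ satisfies

$$\phi(W,p)\ge C^*.\tag{3.3}$$

*3) A balanced layering.* For $1\le l<k$, define
$$s_l(u)=\frac{p(u|l+1)-p(u|l)}{\sum_{v\in J(l)\setminus J(l+1)}p(v|l)},\qquad u\in J(l+1).$$
By monotonicity, $s_l$ is a probability distribution.

Starting from $X_1=X\sim P$, generate $X_2,\dots,X_k$ as follows. If $X_l\in J(l+1)$, set $X_{l+1}=X_l$. Otherwise, draw $X_{l+1}$ from $s_l$. Denote this transition kernel by $K_l$ and the law of $X_l$ by $P_l$. Then $X_l\in J(l)$, the sequence $Y,X_1,\dots,X_k$ is a Markov chain, and

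$$\sum_{v\in J(l)}p(v|l)K_l(u|v)=p(u|l+1).\tag{3.4}$$

Let $Z_l=\mathbf 1\{Y>l\}$. Take the layering $U_j=X_{k-j}$ for $0\le j\le k-1$, with $T_j(Y)=Z_{k-j}$ for $j\ge1$. The layer that introduces $X_l$ has rate $I(X_l;Z_l|X_{l+1})$. Its density is
$$\ln\Pr\{Z_l=z\mid X_l=x_l\}-\ln\Pr\{Z_l=z\mid X_{l+1}=x_{l+1}\}.$$
If $Z_l=1$, then $X\in J(l+1)$ and $X_l=X_{l+1}=X$. Thus, given $X_{l+1}$, this layer sees a Z channel.

To verify (C2), write $\psi(x,z)=\ln\Pr\{Z_l=z\mid X_l=x\}$. This is finite for $x\in J(l+1)$, because $P>0$. If $x_l\ne x_{l+1}$, then $z=0$ and $\psi(x_l,0)=0$. Hence, on all admissible pairs,
$$\psi(x_l,z)=\psi(x_{l+1},z)-\psi(x_{l+1},0)\,\mathbf 1\{x_l\ne x_{l+1}\}.$$
The density is therefore a function of $(x_{l+1},y)$ plus a function of $(x_l,x_{l+1})$. So (2.2) holds with the weights $1,0,\dots,0$.

To verify (C1), choose $u$ with $s_l(u)>0$. Given $X_{l+1}=u$, both $X_l=u$ and $X_l\ne u$ have positive probability, and $Z_l=1$ is possible in the first case only. Hence $I(X_l;Z_l|X_{l+1})>0$.

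*4) The total rate.* By (3.4), the formulas
$$w_l(v|u,0)=\frac{p(v|l)K_l(u|v)}{p(u|l+1)},\qquad w_l(v|u,1)=\mathbf 1\{v=u\}$$
define conditional distributions for $v$. Let $Y_l=\max\{Y,l\}$. In both cases $Z_l=0$ and $Z_l=1$,
$$w_l(X_l|X_{l+1},Z_l)=\frac{p(X_l|Y_l)\,K_l(X_{l+1}|X_l)}{p(X_{l+1}|Y_{l+1})}.$$
Also,
$$\Pr\{X_l=v\mid X_{l+1}=u\}=\frac{P_l(v)K_l(u|v)}{P_{l+1}(u)}.$$
Replacing the true posterior by $w_l$ can only decrease a mutual information. Therefore
$$I(X_l;Z_l|X_{l+1})\ge\mathbf E\ln\frac{p(X_l|Y_l)}{P_l(X_l)}-\mathbf E\ln\frac{p(X_{l+1}|Y_{l+1})}{P_{l+1}(X_{l+1})}.$$
Summing over $l$, and using $Y_1=Y$, $Y_k=k$ and (3.3), we get
$$\sum_{l=1}^{k-1}I(X_l;Z_l|X_{l+1})\ge\phi(W,p)+D\big(P_k\,\|\,p(\cdot|k)\big)\ge C^*.$$
Theorem 1 now gives $R_n(\epsilon)\ge C^*-O(1/\sqrt n)$. ∎

**Corollary 2.** *Let $W$ be one-directional, with capacity achieving output distribution $Q$. Then $C_{0u}=C$ if and only if some capacity achieving $P$ satisfies*

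$$\frac{W(1|x)}{Q(1)}\le\frac{W(2|x)}{Q(2)}\le\dots\le\frac{W(\ell(x)|x)}{Q(\ell(x))}\quad\text{whenever }P(x)>0.\tag{3.5}$$

*Proof:* Condition (3.5) says that the posterior $p(x|y)=P(x|y)$ is monotone. If it holds, then for every $V\in\mathcal V$,
$$I(P,V)\ge\phi(V,p)\ge\phi(W,p)=C,$$
and so $C^*=C$.

Conversely, assume $C_{0u}=C$ and take $P$ from Corollary 1. Fix $y<k$. For $x\in J(y+1)$, let $\Lambda(x)$ consist of one of $y$ and $y+1$, chosen to maximize the posterior of $x$, and use the vector $\mathbf e_y-\mathbf e_{y+1}$. Let $\Lambda(x)$ be empty for all other $x$. This assignment has rank $1$. By (2.11),
$$\sum_{x\in J(y+1)}\max\{P(x|y),P(x|y+1)\}\le1=\sum_{x\in J(y+1)}P(x|y+1).$$
Hence $P(x|y)\le P(x|y+1)$ for all $x\in J(y+1)$. ∎

**Remark 3.** The coupling used for the upper bound is an instance of the auxiliary receiver argument of [12], [13]. The chain $X_1,\dots,X_k$ is a form of rate splitting [17]. The content of Theorem 3 is that the splitting distributions $s_l$ make the two bounds meet.

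## IV. Sufficient and Necessary Conditions: Cyclic Channels

We next consider channels in which no jar contains another, so that the coupling of Section III is not available.

### A. Definitions

Call $W$ *cyclic* if $\mathcal X=\mathcal Y=\mathbb Z_k$ with $k\ge3$, and $N(x)=\{x,x+1\}$. Its bipartite graph is a single cycle. For a function $f$ on the edges of this graph, define
$$\mathcal H(f)=\sum_x\big[f(x,x)-f(x,x+1)\big].$$
By solving for $a$ and $b$ one edge at a time, any function on the edges of a bipartite forest can be written as $a(x)+b(y)$. On the cycle, this is possible if and only if $\mathcal H(f)=0$.

Let $Q$ be the capacity achieving output distribution, and put

$$d_x=\ln\frac{W(x|x)}{Q(x)}-\ln\frac{W(x+1|x)}{Q(x+1)},\qquad H=\sum_x d_x=\mathcal H(\ln W).\tag{4.1}$$

For $P$ of full support, (1.2) is equivalent to $H=0$.

### B. Coding Theorem

**Theorem 4.** *For a cyclic channel, the following hold.*

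1. *If the numbers $d_x$ are neither all strictly positive nor all strictly negative, then $C_{0u}=C$.*
2. *If $C_{0u}=C$, then some capacity achieving $P$ satisfies $1\le\sum_yP(y|y)\le k-1$.*
3. *If $W(x+1|x)=\theta<1/k$ for all $x$, then*
$$C_{0u}\le(1-\theta)\ln(k-1)<C.\tag{4.2}$$

*Proof:* 1) Let $P$ achieve capacity. If $H=0$, or if $P$ omits an input, then (1.2) holds and Theorem 1 applies with $L=1$. Otherwise, the hypothesis provides an input $z$ with $d_zH\le0$.

Take $U_0$ constant, $U_1=\mathbf 1\{X=z\}$, $U_2=X$, and $T_1(Y)=T_2(Y)=Y$. Then $I_1,I_2>0$ and $I_1+I_2=C$. For each value of $U_1$, the corresponding inputs span a path of the graph. Hence (C2) holds for $j=2$.

For $j=1$, regard $i_1$ and $i_2$ as functions on the edges. We have $i_1=\ln P(u_1|y)-\ln P(u_1)$, and $P(u_1|y)=1$ except on the four edges that meet the outputs $z$ and $z+1$. Therefore
$$H_1:=\mathcal H(i_1)=\ln\frac{P(z|z)}{1-P(z|z)}-\ln\frac{P(z|z+1)}{1-P(z|z+1)}.$$
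This has the same sign as $d_z=\ln P(z|z)-\ln P(z|z+1)$, so $H_1H\le0$.

Since $i_1+i_2=\ln(W/Q)$, we also have $\mathcal H(i_2)=H-H_1$. Thus
$$\lambda=\frac{-H_1}{H-H_1}\in[0,1)\qquad\text{and}\qquad\mathcal H(i_1+\lambda i_2)=0.$$
This is (C2) for $j=1$, with the weights $1,\lambda$. Theorem 1 gives $C_{0u}\ge C$.

2) The vectors $\mathbf e_x-\mathbf e_{x+1}$ span a space of dimension $k-1$. Apply (2.11) with these vectors, first with $\Lambda(x)=\{x\}$ and then with $\Lambda(x)=\{x+1\}$. This gives $\sum_yP(y|y)\le k-1$ and $k-\sum_yP(y|y)\le k-1$.

3) Here $C=\ln k-h(\theta)$, where $h$ is the binary entropy. Use the first assignment of part 2), with $Q$ uniform and $\eta=1/k$. Then $G(P)=C-\tau(1-\theta)$ for every $P$. Choose
$$e^\tau=\frac{1-\theta}{\theta(k-1)}>1,$$
so that $1+\eta r(e^\tau-1)=1/(k\theta)$. The right side of (2.10) then equals $(1-\theta)\ln(k-1)$. Its distance from $C$ is the binary divergence $D(\theta\|1/k)>0$. ∎

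### C. Comparison with Earlier Results

When all inputs are used, the criterion of [4] requires the equation $\sum_xd_x=0$. Part 1) requires only a change of sign among the $d_x$.

In the other direction, the upper bound proved in [8] for $k=3$ is $\ln2$. For equal crossover probabilities $\theta<1/2$, it separates $C_{0u}$ from $C$ only when $h(\theta)<\ln(3/2)$, that is, for $\theta$ below about $0.14$. Part 3) gives a smaller bound, and it separates the two capacities for every $\theta<1/3$.

## V. Counterexamples and Evaluation

In both examples, the matrix $W$ is invertible. The capacity achieving input distribution is then unique. To identify it, it suffices to find $P>0$ such that $D(W(\cdot|x)\|PW)$ does not depend on $x$.

### A. A Cyclic Channel

**Theorem 5.** *The channel (1.3) has $C_{0u}=C$, and no capacity achieving distribution satisfies (1.2). The same holds for every cyclic channel in a neighborhood of (1.3).*

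*Proof:* Let $\kappa=e^{2h(1/3)}/4$. Then $\kappa^3=729/1024$, so $1/2<\kappa<1$. Put
$$P=\frac1{2+\kappa}\Big(\frac{2+2\kappa}3,\ \frac{4\kappa-2}3,\ 2-\kappa\Big),\qquad Q=\frac{(1,\kappa,1)}{2+\kappa}.$$
Direct substitution gives $P>0$, $PW=Q$, and
$$D(W(\cdot|x)\|Q)=\ln(2+\kappa)-h(1/3)\quad\text{for }x=0,1,2.$$
Since $\det W=1/4$, $P$ is the only capacity achieving distribution.

By (4.1),
$$(d_0,d_1,d_2)=(\ln\kappa,\ -\ln\kappa,\ \ln2),\qquad H=\ln2.$$
Since $H\ne0$, (1.2) fails. Since $d_0<0<d_1$, Theorem 4 gives
$$C_{0u}=C=\ln(2+\kappa)-h(1/3)\approx0.4257.$$

For invertible $W$, the equations $D(W(\cdot|x)\|Q)=C$, $\sum_yQ(y)=1$ and $PW=Q$ determine $Q$ and $P$ as continuous functions of $W$. The strict inequalities $P>0$, $H>0$ and $d_0<0<d_1$ therefore persist in a neighborhood. ∎

### B. A One-Directional Channel

For $0<b\le1/10$, consider
$$W_b=\begin{pmatrix}1&0&0\\1/2&1/2&0\\1/2-b&b&1/2\end{pmatrix},\qquad V=W_{1/10}.$$
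The input distribution $P=(63,42,40)/145$ gives $Q=PV=(20,5,4)/29$. The positive entries in the rows of $V(y|x)/Q(y)$ are
$$\Big(\frac{29}{20}\Big),\qquad\Big(\frac{29}{40},\frac{29}{10}\Big),\qquad\Big(\frac{29}{50},\frac{29}{50},\frac{29}8\Big).$$
Each row is nondecreasing. For every $b$, the mean of the logarithm of each row under the corresponding row of $W_b$ is $\ln(29/20)$. In particular, $C(V)=\ln(29/20)$.

The channel $V$ belongs to the set $\mathcal V$ of $W_b$, so $C^*\le\ln(29/20)$. Let $p$ be the posterior under $P$ and $V$. It is monotone, so every $V'\in\mathcal V$ satisfies
$$I(P,V')\ge\phi(V',p)\ge\phi(W_b,p)=\ln\frac{29}{20}.$$
By Theorem 3,
$$C_{0u}(W_b)=\ln\frac{29}{20}\qquad\text{for all }0<b\le\frac1{10}.$$

At $b=1/10$, this is the Shannon capacity. Yet (1.2) fails, since $V(2|2)/V(1|2)=1$ while $V(2|3)/V(1|3)=1/4$. This is a second counterexample.

For $b<1/10$, the posterior under $P$ and $W_b$ differs from $p$, and so $I(P,W_b)>\phi(W_b,p)$. In this range, Theorem 3 gives the exact value of a capacity that lies strictly below $C$.

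### C. Smaller Alphabets

The conjecture holds if either alphabet is binary. To see this, assume $C_{0u}=C>0$; when $C=0$, a single input satisfies (1.2).

Suppose $|\mathcal X|=2$. Merge all outputs shared by the two inputs. This preserves $C_{0u}$, so the merged channel still has Shannon capacity $C$. At its capacity achieving distribution, equality holds in the data processing inequality. The posterior is then constant on the shared outputs, which gives (1.2).

Suppose $|\mathcal Y|=2$. Capacity is achieved on the two inputs with the extreme transition probabilities. Since $C_{0u}>0$, the matrix $W$ has a zero entry, and hence so does one of these two rows. Their graph is a forest, and (1.2) holds.

## VI. Conclusion

We have applied layered codes and a dimension count to coding with zero undetected error. The factorization (1.2), conjectured by Csiszár and Narayan to be necessary for $C_{0u}=C$, is not necessary. The conjecture fails on an open set of cyclic channels with three inputs and three outputs. For one-directional channels, the correct condition is the monotonicity (3.5), and the capacity itself is given by the convex program (3.1).

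A characterization of $C_{0u}=C$ for every DMC remains open. The simplest case not decided here is the cyclic triangle channel with equal crossover probabilities $1/3\le\theta<1/2$.
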